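\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\K}{\mathcal K}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

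\title[Fixed-Point Algebras in AF Algebras]{Fixed-Point Algebras of Periodic
Automorphisms of AF Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which classifiable $C^*$-algebras are fixed-point algebras of
automorphisms of prime order of simple AF algebras. Under the UCT, this solves
the range problem left open by Blackadar's symmetry of the CAR algebra. We also
prove that every separable AT algebra of real rank zero, simple or not, is the
fixed-point algebra of a symmetry of an AF algebra.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetry} of a $C^*$-algebra is an automorphism of order two. In
\cite{Bla}, Blackadar constructed a symmetry of the CAR algebra whose
fixed-point algebra has nonzero $K_1$-group. Thus the fixed-point algebra of a
periodic automorphism of an AF algebra need not be AF. This left open the
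problem of describing the algebras that do occur.

Progress on this problem has come through examples. By duality, an algebra
occurs whenever it has an action with AF crossed product. Such actions were
found on Bunce--Deddens algebras by Kumjian \cite{Kum}, on irrational rotation
algebras by Bratteli and Kishimoto \cite{BK}, on certain Cantor minimal crossed
products by Bratteli, Evans and Kishimoto \cite{BEK}, and on all simple
noncommutative tori by Echterhoff, L\"uck, Phillips and Walters \cite{ELPW}.
Elliott showed that the fixed-point algebra need not have real rank zero
\cite{Ell2}, and Phillips gave examples with torsion in $K_0$ \cite{Phi2}.
Barlak and Szab\'o extended Blackadar's construction to a large family of
algebras that absorb a UHF algebra \cite{BS}. Zhang lifted each order two
automorphism of $K_1$ of a unital simple AT algebra of real rank zero to a
symmetry whose crossed product is an AH algebra \cite{Zha}. We know of no
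earlier necessary and sufficient condition. Gardella's recent classification of
strongly outer actions \cite{Gar} addresses the complementary question of when
two given actions are cocycle conjugate.

In this paper, \emph{classifiable} means unital, simple, separable, nuclear,
$\mathcal Z$-stable, stably finite and satisfying the UCT. The fixed-point
algebra of an outer action of a finite group on an infinite-dimensional unital
simple AF algebra has all of these properties except possibly the last; for
$\mathcal Z$-stability, see \cite{OAI}. We solve the problem for classifiable
algebras and automorphisms of any prime order $p$.

Let $\rho:K_0(B)\to\Aff T(B)$ be the pairing with traces. A
\emph{$p$-symmetry of the invariant} of $B$ consists of automorphisms of
$K_0(B)$ and $K_1(B)$ and a linear order automorphism of $\Aff T(B)$, all
denoted by $\sigma$, such that $\sigma^p=1$ and $\rho\sigma=\sigma\rho$. It need
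not fix the class of the unit. Put $N=1+\sigma+\dots+\sigma^{p-1}$, and let a
superscript $\sigma$ denote fixed points. We call $\sigma$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $NK_1(B)=0$;
\item[(b)] $K_0(B)/(1-\sigma)K_0(B)$ is torsion-free;
\item[(c)] $\dim_{\Fp}K_1(B)^\sigma\leq
 \dim_{\Fp}K_0(B)^\sigma\big/\bigl(NK_0(B)+\Tor(K_0(B)^\sigma)\bigr)$;
\item[(d)] $\rho(K_0(B)^\sigma)$ is dense in $(\Aff T(B))^\sigma$.
\end{enumerate}
Here $\Tor$ is the torsion subgroup. The groups in (c) are annihilated by $p$
once (a) holds, and their dimensions may be infinite. Condition (d) is automatic
if $B$ has real rank zero.

\begin{theorem}\label{thm:main}
Let $B$ be a classifiable $C^*$-algebra, and let $p$ be a prime.
\begin{enumerate}
\item $B$ is isomorphic to the fixed-point algebra of an automorphism of order
$p$ of a unital simple AF algebra if and only if its invariant has an admissible
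$p$-symmetry.
\item $B$ has an outer automorphism of order $p$ with AF fixed-point algebra if
and only if its invariant has an admissible $p$-symmetry fixing $[1_B]$.
\end{enumerate}
\end{theorem}

Let us say that $B$ \emph{occurs for $p$} if it satisfies the conditions in (1).

\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}
\item A simple noncommutative $n$-torus occurs for $p$ if and only if $p-1$
divides $2^{n-1}$.
\item Let $B$ be classifiable with a unique trace, and suppose that $\rho$ is
injective with dense range. Then $B$ occurs for $2$ if and only if
$$
 \dim_{\mathbb F_2}\{x\in K_1(B):2x=0\}\leq\dim_{\mathbb F_2}K_0(B)/2K_0(B).
$$
\item For any countable abelian groups $\Gamma_0$ and $\Gamma_1$, there is a
classifiable algebra $B$ that occurs for $2$ and has $\ker\rho\cong\Gamma_0$ and
$K_1(B)\cong\Gamma_1$.
\end{enumerate}
\end{corollary}

For instance, let $\theta$ be irrational. The classifiable algebra with a unique
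trace, $K_0=\Z+\theta\Z$ and $K_1=(\Z/2)^k$ occurs for $2$ exactly when
$k\leq2$. Condition (c) is invisible when the $K$-groups are uniquely
$p$-divisible, as they are in the UHF-absorbing examples.

For AT algebras we can remove the assumption of simplicity.

\begin{theorem}\label{thm:AT}
Let $B$ be a separable AT algebra of real rank zero. There is an action $\beta$
of $\Z/2$ on $B$ such that $B\rtimes_\beta\Z/2$ and $B^\beta$ are AF.
Consequently, $B$ is the fixed-point algebra of a symmetry of an AF algebra.
\end{theorem}

The necessity of (a)--(d) comes from computing the $K$-theory of a crossed
product by $\Z$ in two ways (Proposition~\ref{prop:necessary}). For the
converse, we build from $\sigma$ an exact module over K\"ohler's ring, and so
obtain an action with the required equivariant $K$-theory
(Proposition~\ref{prop:module}). We express this action as an extension of an AF
algebra (Lemma~\ref{lem:filter}). Deforming the connecting maps of a filtration
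of the extension then produces a simple algebra with the required traces
(Proposition~\ref{prop:simple}). Classification identifies both this algebra and
its crossed product. For Theorem~\ref{thm:AT}, we use the cyclic connecting maps
of An, Li and Liu \cite{ALL}. These maps commute with a flip
(Lemma~\ref{lem:flip}). In the crossed product each cycle becomes a segment, and
folding a long segment into three strands gives a finite-dimensional
approximation (Lemma~\ref{lem:fold}).

\section{Preliminaries}

This section collects the results that we quote. Throughout, $G=\Z/p$, and a
$G$-algebra is a separable $C^*$-algebra with an action of $G$. We write $SE$
for the suspension of $E$, and $E^+$ for $E$ with a new unit adjoined. The map
$\epsilon:E^+\to\C$, and its matrix amplifications, take the scalar part.

Elements of $\Aff T(B)$ extend linearly to the cone of bounded traces. Hence
Morita equivalent unital algebras have the same invariant
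$(K_*,\Aff T,\rho)$, apart from the class of the unit.

\begin{theorem}[{\cite{GLN,EGLN,TWW,CETWW}; see \cite{CGSTW}}]\label{thm:class}
Two classifiable algebras are isomorphic if their invariants
$(K_0,[1],K_1,\Aff T,\rho)$ are isomorphic.
\end{theorem}

In a classifiable algebra, every $x\in K_0$ with $\rho(x)$ strictly positive is
the class of a projection in a matrix algebra \cite{Ror}.

\begin{theorem}[\cite{EHS}]\label{thm:EHS}
Let $\Delta$ be a metrizable Choquet simplex, $P$ a countable torsion-free
abelian group, and $P\to\Aff\Delta$ a homomorphism with dense range. Order $P$
by strict positivity on $\Delta$. Then $P$ is the ordered $K_0$-group of an
infinite-dimensional unital simple AF algebra $A$, with any prescribed nonzero
positive element as the class of the unit, and $\Aff T(A)\cong\Aff\Delta$
compatibly with the maps from $P$.
\end{theorem}

Conversely, $\rho$ has dense range for every infinite-dimensional unital simple
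AF algebra.

Let $C$ be a $G$-algebra. The inclusions
$C\subseteq C\rtimes G\subseteq M_p(C)$ induce maps
$$
 i:K_*(C)\longrightarrow K_*(C\rtimes G),\qquad
 r:K_*(C\rtimes G)\longrightarrow K_*(C).
$$
Let $\sigma$ and $s$ denote the maps induced by generators of the action and of
the dual action. With $N(t)=1+t+\dots+t^{p-1}$, Takai duality gives
\begin{equation}\label{eq:duality}
 ri=N(\sigma),\qquad ir=N(s),\qquad \sigma r=r.
\end{equation}
Let $\EE:C\rtimes G\to C$ be the canonical expectation. If $C$ is unital and
$\tau$ is an invariant trace, then
\begin{equation}\label{eq:trace}
 (\tau\circ\EE)(y)=\tfrac1p\,\tau(r(y))\qquad(y\in K_0(C\rtimes G)).
\end{equation}
Suppose that $C$ is unital and simple. If the action is inner, then
$C\rtimes G$ is a direct sum of $p$ copies of $C$. Otherwise $C\rtimes G$ is
simple \cite{Kis}, and the fixed-point algebra is a full corner in it.

We use the triangulated structure of $KK^G$ from \cite{MN}. The
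\emph{equivariant bootstrap class} $\mathfrak B^G$ consists of the $G$-algebras
that are $KK^G$-equivalent to actions on type I algebras. It is closed under
suspensions, mapping cones and countable direct sums. If $D\in\mathfrak B^G$,
then $D$ and $D\rtimes G$ satisfy the UCT; see \cite[Section~1]{Mey}.

\begin{theorem}[{K\"ohler \cite{Koh}, in the form given by Meyer \cite{Mey}}]
\label{thm:Kohler}
Let $X_0,X_1,X_2$ be countable $\Z/2$-graded abelian groups. For $j\neq k$, let
$\alpha_{jk}:X_k\to X_j$ be homomorphisms, with $\alpha_{12},\alpha_{21}$ odd
and the others even. Suppose that the two cyclic sequences
$$
 X_0\to X_1\to X_2\to X_0,\qquad X_0\to X_2\to X_1\to X_0
$$
are exact, and that
\begin{gather}
 \alpha_{01}\alpha_{10}=N(1-\alpha_{02}\alpha_{20}),\qquad
 \alpha_{10}\alpha_{01}=N(1-\alpha_{12}\alpha_{21}),\label{eq:K1}\\
 N(1-\alpha_{20}\alpha_{02})+N(1-\alpha_{21}\alpha_{12})=p.\label{eq:K2}
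\end{gather}
Then there is $D\in\mathfrak B^G$ with $K_*(D\rtimes G)\cong X_0$ and
$K_*(D)\cong X_1$. Under these isomorphisms $i=\alpha_{01}$, $r=\alpha_{10}$,
and a generator of $G$ acts on $K_*(D)$ by $1-\alpha_{12}\alpha_{21}$.
\end{theorem}

Finally, an \emph{AT algebra} is an inductive limit of finite direct sums of
blocks of the form $M_s(C(\T))$ or $M_s$. A homomorphism between two such sums
has one \emph{partial map} for each pair of blocks. The \emph{multiplicity} and
the \emph{degree} of a partial map are the integers by which it acts on $K_0$
and on $K_1$. The degree is zero if either block is finite-dimensional.

\begin{theorem}\label{thm:ATfacts}
Let $B=\varinjlim(A_n,\phi_{n,m})$ be an AT algebra with unital connecting maps.
\begin{enumerate}
\item {\rm\cite{BBEK}} Suppose that for every $n$, every self-adjoint
$b\in A_n$ and every $\delta>0$, there is $m$ such that the ordered eigenvalue
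functions of $\phi_{n,m}(b)$ oscillate by less than $\delta$ on each block. Then
$B$ has real rank zero.
\item {\rm\cite{EG}, \cite[Theorem~2.11 and Lemma~3.2]{ALL}} Suppose that $B$
has real rank zero. For all $n$ and $L$ there is $m>n$ such that every partial
map of $\phi_{n,m}$ of nonzero degree has multiplicity at least $L$.
\item {\rm\cite{Ell1}} Suppose that $B$ has real rank zero. Replace the
connecting maps by unital maps with the same multiplicities and degrees. If the
new limit has real rank zero, then it is isomorphic to $B$.
\end{enumerate}
\end{theorem}

\section{The K-theory of an AF crossed product}

We first derive the four conditions. We then show that the first three are the
only constraints at the level of equivariant $KK$-theory.

\begin{proposition}\label{prop:necessary}
Let $C$ be a unital $G$-algebra such that $C\rtimes G$ is an
infinite-dimensional simple AF algebra. Then the action induces an admissible
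$p$-symmetry of the invariant of $C$.
\end{proposition}

\begin{proof}
Write $H_j=K_j(C)$ and $P=K_0(C\rtimes G)$. By \eqref{eq:duality}, the map $N$
on $H_1$ factors through $K_1(C\rtimes G)=0$. This is (a).

Regard the action as an action of $\Z$. Then $C\rtimes\Z$ is the mapping torus
of the dual automorphism of $C\rtimes G$, and the quotient map onto $C\rtimes G$
is evaluation at an endpoint \cite[Proposition~10.3.2]{BlaK}. Since
$K_1(C\rtimes G)=0$, this map identifies $K_0(C\rtimes\Z)$ with
$P^s=\ker(1-s)$. The Pimsner--Voiculescu sequence for $C\rtimes\Z$ therefore
gives an exact sequence
$$
 0\longrightarrow H_0/(1-\sigma)H_0\xrightarrow{\ i\ }P^s
 \longrightarrow H_1^\sigma\longrightarrow0.
$$
As $P$ is torsion-free, (b) follows.

On $P^s$ we have $ir=p$, so $r$ is injective there. Hence $Q=r(P^s)$ is a
torsion-free group with
$$
 NH_0\subseteq Q\subseteq H_0^\sigma,\qquad Q/NH_0\cong H_1^\sigma.
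$$
If $q\in Q$ has the form $Nh+t$ with $t$ torsion, then $t\in Q$, so $t=0$. Thus
$Q/NH_0$ embeds in $H_0^\sigma/(NH_0+\Tor(H_0^\sigma))$, which proves (c).

An invariant element of $\Aff T(C)$ is represented by an invariant self-adjoint
element $c\in C$. Given $\delta>0$, choose $y\in P$ whose pairing with every
trace of $C\rtimes G$ is within $\delta/p$ of the value of that trace at $c/p$.
By \eqref{eq:trace}, $|\tau(r(y))-\tau(c)|<\delta$ for every invariant trace
$\tau$. Both functions are invariant, so averaging $\tau$ gives the same
inequality for all traces. Since $r(y)\in H_0^\sigma$, this proves (d).
\end{proof}

\begin{proposition}\label{prop:module}
Let $H_0,H_1$ be countable abelian groups with automorphisms $\sigma$ such that
$\sigma^p=1$ and {\rm(a)--(c)} hold. There is $D\in\mathfrak B^G$ with
$K_j(D)\cong H_j$ equivariantly for $j=0,1$, such that $K_1(D\rtimes G)=0$,
$K_0(D\rtimes G)$ is torsion-free, and $r(K_0(D\rtimes G))=H_0^\sigma$.
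\end{proposition}

\begin{proof}
Let $R=\Z[\omega]$, where $\omega$ is a primitive $p$th root of unity, and put
$\varpi=1-\omega$. Thus $R/\varpi R=\Fp$. By (a), $H_1$ is an $R$-module on
which $\omega$ acts as $\sigma$.

If $h\in H_0$ and $Nh=0$, then $ph\in(1-\sigma)H_0$. So (b) implies that the
kernel of $N$ on $H_0$ is $(1-\sigma)H_0$, and that $NH_0$ is torsion-free. By
(c), the $\Fp$-space $H_0^\sigma/NH_0$ has a subspace isomorphic to
$H_1^\sigma$ that meets the image of $\Tor(H_0^\sigma)$ trivially. Its preimage
$Q\subseteq H_0^\sigma$ is torsion-free. Fix an isomorphism
$Q/NH_0\cong H_1^\sigma$.

Choose elements $(h_a)_{a\in I}$ of $H_0^\sigma$ and $(m_b)_{b\in J}$ of $H_1$
whose images are $\Fp$-bases of $H_0^\sigma/Q$ and of $H_1/\varpi H_1$. Let
$\Phi$ be the free $R$-module with basis $(e_c)_{c\in I\sqcup J}$. Define an
additive map $\theta:\Phi\to H_0^\sigma/Q$, vanishing on $\varpi\Phi$, by
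$\theta(e_a)=[h_a]$ and $\theta(e_b)=0$. Set
\begin{gather*}
 P=\{(h,v)\in H_0^\sigma\oplus\Phi:[h]=\theta(v)\},\\
 s(h,v)=(h,\omega v),\qquad r(h,v)=h,\qquad i(h)=(Nh,0)\quad(h\in H_0).
\end{gather*}
Then $P^s=Q\oplus0$. A torsion element of $P$ lies in $Q\oplus0$, so $P$ is
torsion-free. Also $r(P)=H_0^\sigma$, $ri=N(\sigma)$ and $ir=N(s)$. Write
$P^-=\ker r$, and note that $(1-s)P=0\oplus\varpi\Phi\subseteq P^-$.

Since $N(s)P\subseteq i(H_0)$, the quotient $P/i(H_0)$ is an $R$-module with
$\omega$ acting as $s$. It is the direct sum of $Q/NH_0$ and the free module on
the elements $(h_a,e_a)$ and $(0,e_b)$. Define an $R$-linear map
$P/i(H_0)\to H_1$ by using the fixed isomorphism on $Q/NH_0$, sending
$(h_a,e_a)$ to $0$, and sending $(0,e_b)$ to $m_b$. Let $k:P\to H_1$ be the
resulting map. The elements $(0,e_b)$ give a basis of $P^-/(1-s)P$. Hence $k$
induces isomorphisms
\begin{equation}\label{eq:k}
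 P^s/i(H_0)\cong\ker(\varpi:H_1\to H_1),\qquad
 P^-/(1-s)P\cong H_1/\varpi H_1.
\end{equation}

We now apply Theorem~\ref{thm:Kohler}. Put $L=H_1\oplus P^-$. Listing the even
part first and the odd part second, let
$$
 X_0=(P,\,0),\qquad X_1=(H_0,\,H_1),\qquad X_2=(L,\,(1-\sigma)H_0).
$$
For $y\in P$, $h\in H_0$, $m\in H_1$ and $x\in P^-$, define
\begin{align*}
 \alpha_{10}(y)&=r(y),&\alpha_{01}(h)&=i(h),\\
 \alpha_{21}(h)&=(1-\sigma)h,&\alpha_{21}(m)&=(m,0),\\
 \alpha_{20}(y)&=(k(y),(1-s)y),&\alpha_{02}(m,x)&=x,\\
 \alpha_{12}(m,x)&=\varpi m-k(x).
\end{align*}
On $(1-\sigma)H_0$, let $\alpha_{12}$ be the inclusion into $H_0$. The remaining
components are zero.

The first cyclic sequence is exact because $r(P)=H_0^\sigma$ and $\ker r=P^-$.
In even degree at $X_1$, the second is exact because $\ker i=(1-\sigma)H_0$. By
\eqref{eq:k}, we have $\ker\alpha_{20}=i(H_0)$ and $\alpha_{12}(L)=H_1$. Clearly
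$\alpha_{12}\alpha_{20}=0$. Conversely, suppose that $\varpi m=k(x)$. By
\eqref{eq:k}, $x=(1-s)y$ for some $y\in P$. Then $\varpi(m-k(y))=0$, so
$m-k(y)=k(y')$ for some $y'\in P^s$. Thus $(m,x)=\alpha_{20}(y+y')$, and the
second sequence is exact.

We have $1-\alpha_{02}\alpha_{20}=s$ and $1-\alpha_{12}\alpha_{21}=\sigma$,
which gives \eqref{eq:K1}. On $(1-\sigma)H_0$, the left side of \eqref{eq:K2} is
$p+N(\sigma)=p$. To check it on $L$, write $N(1-t)=p-t\,u(t)$ with $u\in\Z[t]$.
The required identity becomes
$$
 \alpha_{21}\,u(\varpi)\,\alpha_{12}+\alpha_{20}\,u(1-s)\,\alpha_{02}=p.
$$
Now $\varpi u(\varpi)=p$ on $H_1$, and $(1-s)u(1-s)=p$ on $P^-$. So the two
terms send $(m,x)$ to
$$
 \bigl(pm-u(\varpi)k(x),\,0\bigr)
 \quad\text{and}\quad
 \bigl(u(\varpi)k(x),\,px\bigr).
$$
Their sum is $p(m,x)$, and Theorem~\ref{thm:Kohler} provides $D$.
\end{proof}

\section{Simple models with prescribed traces}

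In this section, $B$ is classifiable and $\sigma$ is a $p$-symmetry of its
invariant. We fix $D\in\mathfrak B^G$ and an equivariant identification
$K_*(D)=K_*(B)$. Our aim is to replace $D$ by a simple algebra with the traces
of $B$. The method is an equivariant version of Elliott's construction of
algebras with a given invariant \cite{Ell3}.

Choose a countable dense $\sigma$-invariant $\Q$-subspace
$V\subseteq\Aff T(B)$ containing $\rho(K_0(B))$. Give $V$ the strict order, so
that Theorem~\ref{thm:EHS} applies to it.

\begin{lemma}\label{lem:F}
There is a unital simple AF $G$-algebra $F$ with $K_0(F)\cong V$ as ordered
$G$-modules and $[1_F]=p\,\rho(N[1_B])$. It is the closure of an increasing
union of invariant unital subalgebras $F_n\cong C(G)\otimes F_n'$, where $F_n'$
is finite-dimensional and $G$ acts by translation.
\end{lemma}

\begin{proof}
Write $V=\varinjlim\Z^{d_m}$ as an ordered group. Then
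$\Z[G]\otimes V=\varinjlim\Z[G]^{d_m}$, with $G$ acting on the first factor. The
maps
$$
 \mu(g\otimes v)=gv,\qquad \nu(v)=\frac1p\sum_{g\in G}g\otimes g^{-1}v
$$
between $\Z[G]\otimes V$ and $V$ are positive and equivariant, and
$\mu\nu=\id$.

Let $\Lambda_1=\Z[G]$, and let $\theta_1:\Lambda_1\to V$ be the equivariant map
with $\theta_1(1)=p\,\rho([1_B])$. Suppose that we have a positive equivariant
map $\theta_n:\Lambda_n\to V$, where $\Lambda_n$ is a finite sum of copies of
$\Z[G]$. For some $m\geq n$, the map $\nu\theta_n$ lifts to a positive
equivariant map $\Lambda_n\to\Z[G]^{d_m}$ that annihilates $\ker\theta_n$. Put
$\Lambda_{n+1}=\Z[G]^{d_m}$, and let $\theta_{n+1}$ be induced by $\mu$. Then
$V=\varinjlim\Lambda_n$ as an ordered $G$-module.

Equivariant homomorphisms into $C(G)\otimes F'$ correspond to arbitrary
homomorphisms into $F'$. So, starting from $C(G)$, we can realize the maps
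$\Lambda_n\to\Lambda_{n+1}$ by unital equivariant homomorphisms. Summands in
which the unit has rank zero are discarded; this does not change the limit,
because $V$ is simple. Let $F$ be the limit, and let $F_n$ be the image of the
$n$th algebra.
\end{proof}

In particular, $\Aff T(F)\cong\Aff T(B)$ equivariantly as ordered vector spaces.
The next lemma is a variant of an observation of Dadarlat \cite{Dad}.

\begin{lemma}\label{lem:RFD}
Every nuclear $G$-algebra is $KK^G$-equivalent to a nuclear residually
finite-dimensional $G$-algebra.
\end{lemma}

\begin{proof}
By Bott periodicity, it suffices to treat a suspension $SE_0$. The cone
$E_1=C_0([0,1),E_0)$ is quasidiagonal \cite{Voi}, so it embeds in a quotient
$\prod M_{k_j}/\bigoplus M_{k_j}$. It therefore embeds equivariantly in
$\prod(C(G)\otimes M_{k_j})/J$, where $J=\bigoplus C(G)\otimes M_{k_j}$. Let
$Y_0\subseteq Y_1$ be the preimages of $SE_0\subseteq E_1$. The algebra
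$$
 E=\{f\in C_0([0,1),Y_1):f(0)\in Y_0\}
$$
is nuclear and residually finite-dimensional. There are equivariant surjections
$$
 E\longrightarrow\{f\in C_0([0,1),E_1):f(0)\in SE_0\}\longrightarrow SE_0
$$
with kernels $C_0([0,1),J)$ and $SE_1$. Both kernels are equivariantly
contractible. Both surjections have equivariant completely positive contractive
sections, by nuclearity and averaging. Hence they are $KK^G$-equivalences.
\end{proof}

\begin{lemma}\label{lem:filter}
There are a nuclear residually finite-dimensional algebra
$E\in\mathfrak B^G$, finite-dimensional unitary representations
$W_1\subseteq W_2\subseteq\cdots$ of $G$, and unital equivariant homomorphisms
$$
 \phi_n:F_n\to E^+\otimes\BB(W_n),\qquad \psi_n:F_n\to\BB(W_n),
 \qquad \epsilon\phi_n=\psi_n,
$$
with the following properties.
\begin{enumerate}
\item For $n<m$ there is $\psi_{n,m}:F_n\to\BB(W_m\ominus W_n)$ such that
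$\phi_m|_{F_n}=\phi_n\oplus\psi_{n,m}$ and
$\psi_m|_{F_n}=\psi_n\oplus\psi_{n,m}$.
\item Let $D_n$ consist of the pairs $(a,f)$, with $a\in F_n$ and
$f\in C([0,1],E^+\otimes\BB(W_n))$, such that
$$
 f(0)=\phi_n(a),\qquad f(1)=\psi_n(a),\qquad
 \epsilon(f(t))=\psi_n(a)\quad(0\leq t\leq1).
$$
Let $D'$ be their limit under $(a,f)\mapsto(a,f\oplus\psi_{n,m}(a))$. There is
$y\in KK^G(D',D)$ that induces isomorphisms on $K_*(-)$ and on
$K_*(-\rtimes G)$. The quotient map $D'\to F$ induces $\rho\circ y_*$ on $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G$-algebras $A_1,A_2$, there is a transfer map
$\tr:KK(A_1,A_2)\to KK^G(A_1,A_2)$. It sends a cycle to the direct sum of its
$p$ translates, with $G$ permuting the summands. On $K$-theory, $\tr(x)$ induces
$\sum_g gx_*g^{-1}$. The transfer of the class underlying an equivariant class
$w$ is $w\circ\ell$, where $\ell=[\ell^2(G)]\otimes1_{A_1}$.

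By the UCT and the transfer, there is $x\in KK^G(D,F)$ inducing $p\rho$ on
$K_0$. Complete it to an exact triangle
$$
 SE\longrightarrow D\xrightarrow{\ x\ }F\xrightarrow{\ w\ }E.
$$
The algebra $F$ lies in $\mathfrak B^G$, being the homotopy colimit of the
$F_n$. So $E\in\mathfrak B^G$, and by Lemma~\ref{lem:RFD} we may take $E$
nuclear and residually finite-dimensional. Since $[1_F]=x_*(N[1_B])$, we have
$w_*[1_F]=0$ in $K_0(E)$.

Forget the actions for the moment. Take a representation
$\psi:F\to\BB(\ell^2)\subseteq M(E\otimes\K)$ such that $\psi(1)$ and
$1-\psi(1)$ have infinite rank. As $F$ is simple, nuclear and
infinite-dimensional, $\psi$ is absorbing \cite{Kas}. Hence $w$ is represented
by a Cuntz pair $(\phi,\psi)$ \cite{Tho}. That is,
$\phi:F\to M(E\otimes\K)$ is a homomorphism with
$\phi(a)-\psi(a)\in E\otimes\K$ for all $a$. Conjugating $\phi$ by a unitary in
$1+E\otimes\K$ does not change the class of the pair.

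We use the following perturbation step. Let $\phi,\psi$ be unital homomorphisms
of this kind on a finite-dimensional algebra $A$, and let $A_0\subseteq A$ be a
unital subalgebra. Suppose that $q_0\in\K$ is a projection commuting with
$\psi(A_0)$ such that $(\phi-\psi)(A_0)\subseteq E\otimes q_0\K q_0$. Choose a
projection $q\geq q_0$ in $\K$ that commutes with $\psi(A)$. Take it so large
that $\phi-\psi$ is close in norm on $A$ to its compression by $q$. Averaging
$q$ over the unitary group of $\phi(A)$ and applying functional calculus gives a
projection $q'$ near $q$. It commutes with $\phi(A)$, and
$q'-q\in E\otimes\K$. After conjugating $\phi$ by the polar part of
$qq'+(1-q)(1-q')$, we may assume that $q$ commutes with $\phi(A)$. After
conjugating again by the polar part of
$$
 q+\int_{U(A)}\psi(u)\phi(u)^*(1-q)\,du,
$$
we have $(\phi-\psi)(A)\subseteq E\otimes q\K q$. Both unitaries lie in
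$1+E\otimes\K$ and commute with $\phi(A_0)$. They are as close to $1$ as we wish
if $q$ is large enough.

Apply this step first to the subalgebra $\C1\oplus\C1_F$ of $F^+$. Then
$\phi(1_F)$ and $\psi(1_F)$ agree outside a matrix algebra over $E^+$, and the
difference of their classes is $w_*[1_F]=0$. After enlarging the matrix algebra,
they are conjugate by a unitary with scalar part $1$. So we may assume that
$\phi(1_F)=\psi(1_F)$. Cutting down by this projection makes both maps unital.

Next apply the step successively to $F_1\subseteq F_2\subseteq\cdots$, using
unitaries within $2^{-n}$ of $1$ at stage $n$. Their product converges in
$1+E\otimes\K$. We obtain finite-rank projections $q_n\nearrow1$ such that $q_n$
commutes with $\psi(F_n)$ and $(\phi-\psi)(F_n)\subseteq E\otimes q_n\K q_n$.

Now replace $(\phi,\psi)$ by its transfer. This is an equivariant pair on
$\ell^2\otimes\ell^2(G)$ representing $w\circ\ell$. Each $F_n$ is invariant, so
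the projections $q_n\otimes1$ retain the properties above. Let $W_n$ be the
range of $q_n\otimes1$, and let $\phi_n,\psi_n$ be the compressions. This gives
(1).

The limit $D'$ is the algebra of pairs $(a,f)$, where $a\in F$ and $f$ is a
continuous path in $\psi(a)+E\otimes\K$ from $\phi(a)$ to $\psi(a)$. It is the
semisplit extension of $F$ by $SE\otimes\K$ associated with the Cuntz pair. Up
to the sign of the last arrow, there is therefore an exact triangle
$$
 SE\longrightarrow D'\xrightarrow{\ \pi\ }F\xrightarrow{\ w\circ\ell\ }E.
$$
Complete the maps $\ell$ and $\id_E$ to a morphism of triangles. This gives
$y\in KK^G(D',D)$ with $x\circ y=\ell\circ\pi$.

On $K_0(F)=V$, the class $\ell$ acts as multiplication by $p$. It does the same
on $K_0(F\rtimes G)=V/(1-\sigma)V$, because the dual action on each
$F_n\rtimes G$ is inner. Both groups are $\Q$-vector spaces, and both $K_1$-groups
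vanish. The five lemma shows that $y$ induces the required isomorphisms.
Finally, $p\,\rho\,y_*=p\,\pi_*$, so $\pi_*=\rho\,y_*$.
\end{proof}

\begin{proposition}\label{prop:simple}
There is a classifiable $G$-algebra $C$ with the following properties.
\begin{enumerate}
\item There are isomorphisms $K_*(C)\cong K_*(D)$ and
$K_*(C\rtimes G)\cong K_*(D\rtimes G)$ compatible with $\sigma$, $i$ and $r$.
\item There is an equivariant linear order isomorphism
$\Aff T(C)\cong\Aff T(B)$ that identifies the two pairings with $K_0$.
\item $C\rtimes G$ is classifiable, and its traces are exactly the maps
$\tau\circ\EE$ with $\tau\in T(C)$ invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_n\supseteq D_n$ be defined by omitting the condition on $\epsilon(f(t))$
in Lemma~\ref{lem:filter}(2). Write $\pi_n:C_n\to F_n$ for the quotient map, and
put $\delta_n=2^{-n}$. We construct connecting maps $j_n:C_n\to C_{n+1}$
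inductively, passing to a subsequence of the $F_n$ as we go.

\emph{The connecting maps.}
Suppose that $C_1,\dots,C_n$ and the maps between them have been chosen. Fix a
dense sequence in each of these algebras when it is chosen. Let
$Y_n\subseteq C_n$ be a finite invariant set containing the images of the first
$n$ terms of each of the sequences.

Since $E^+$ is residually finite-dimensional, there is a unital
finite-dimensional representation $\eta_1$ of $C_n$ with
\begin{equation}\label{eq:faithful}
 \|\eta_1(b)\|\geq\tfrac12\|b\|\qquad(b\in Y_n).
\end{equation}
We can take it to be the direct sum of a representation factoring through
$\pi_n$ and finitely many representations of the form
$(a,f)\mapsto(\chi\otimes\id)(f(t))$, where $\chi$ is a unital representation of
$E^+$. Moving each point $t$ to $1$ gives a homotopy $(\eta_s)_{0\leq s\leq1}$
with $\eta_0=\mu\circ\pi_n$ for a representation $\mu$ of $F_n$.

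The algebra $F$ is simple and infinite-dimensional, so all multiplicities of the
inclusion $F_n\subseteq F_m$ tend to infinity with $m$. We may therefore choose
the next stage, which we call $n+1$, so that the following hold.

First, the restriction to $F_n$ of each irreducible representation of $F_{n+1}$
contains $\mu$, on a subspace of relative dimension less than $\delta_n/2$.
Replace one such copy of $\mu\circ\pi_n$ by $\eta_s$ in each summand of
$F'_{n+1}$, and extend equivariantly. This gives a homotopy of unital
equivariant homomorphisms $h_s:C_n\to F_{n+1}$ with $h_0=\pi_n$. There is an
invariant projection $e\in F_{n+1}$, commuting with the range of every $h_s$,
such that
\begin{equation}\label{eq:e}
 (1-e)h_s(b)=(1-e)\pi_n(b),\qquad
 \tau(e)<\delta_n/2\quad(\tau\in T(F_{n+1})).
\end{equation}

Second, there is a decomposition $\psi_{n,n+1}=\psi_n\oplus\psi'$ of covariant
representations, and
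\begin{equation}\label{eq:W}
 2\dim W_n/\dim W_{n+1}<\delta_n/2.
\end{equation}
Here we use that covariant representations of $F_n$ are representations of
$M_p(F_n')$, and so are determined by their multiplicities.

For $b=(a,f)\in C_n$, put
$$
 f^0(t)=f(t)\oplus\epsilon(f(1-t))\oplus\psi'(a),\qquad j_n^0(b)=(a,f^0).
$$
Since $\epsilon\phi_n=\psi_n$, this defines a homomorphism $C_n\to C_{n+1}$. It
extends the inclusion $D_n\to D_{n+1}$. Now define $j_n(b)=(h_1(b),f^1)$, where
$$
 f^1(t)=
 \begin{cases}
  \phi_{n+1}(h_{1-3t}(b)),&0\leq t\leq\frac13,\\[1mm]
  f^0(3t-1),&\frac13\leq t\leq\frac23,\\[1mm]
  \psi_{n+1}(h_{3t-2}(b)),&\frac23\leq t\leq1.
 \end{cases}
$$
The map $j_n$ is unital and equivariant, and it is equivariantly homotopic to
$j_n^0$. Let $C_\infty=\varinjlim(C_n,j_n)$.

\emph{$K$-theory.}
By homotopy invariance, the $K$-theory of $C_\infty$ and of its crossed product
can be computed using the maps $j_n^0$. The limit $C^0$ under these maps
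contains $D'$, and both algebras are extensions of $F$. The kernel for $D'$ is
an ideal in the kernel for $C^0$, with quotient $\varinjlim S\BB(W_n)$. The
connecting maps of this quotient send $f$ to the path
$t\mapsto f(t)\oplus f(1-t)\oplus0$, so they are equivariantly null-homotopic.
Thus $D'\to C^0$ induces isomorphisms on $K_*(-)$ and on $K_*(-\rtimes G)$.
With Lemma~\ref{lem:filter}, this proves (1) for $C_\infty$. It also shows that
the maps $\pi_n$ induce $\rho:K_0(C_\infty)\to V$.

Each $C_n$ is an extension of $F_n$ by $S(E^+\otimes\BB(W_n))$. Hence $C_n$ and
$C_n\rtimes G$ are nuclear and satisfy the UCT, and so do their limits.

\emph{Simplicity.}
The scalar functions on $[0,1]$ with equal values at the endpoints form an
invariant central subalgebra of $C_{n+1}$. Consequently, every irreducible
representation and every extreme trace of $C_{n+1}$ factors either through
$\pi_{n+1}$ or through evaluation at a point of $(0,1)$. The corresponding
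statement holds for $C_{n+1}\rtimes G$.

The composite of $j_n$ with any irreducible representation of $C_{n+1}$ has a
nonzero subrepresentation factoring through $\pi_n$. At a point of the middle
third it is supplied by $\psi'$, and in all other cases by the projection $1-e$.
Moreover, the composite of $\pi_{n+1}j_n=h_1$ with any irreducible
representation of $F_{n+1}$ contains a translate of $\eta_1$. By
\eqref{eq:faithful}, every irreducible representation $\chi$ of $C_{n+2}$
therefore satisfies
$$
 \|\chi(j_{n+1}j_n(b))\|\geq\tfrac12\|b\|\qquad(b\in Y_n).
$$
So each nonzero quotient map of $C_\infty$ is bounded below by $\frac12$ on a
dense set, and $C_\infty$ is simple.

\emph{Traces.}
We claim that the following estimates hold, where $u_g$ denotes the canonical
unitary for $g\neq1$:
\begin{align}
 \|\tau\pi_{n+1}j_n-\tau\pi_n\|&\leq\delta_n
 &&(\tau\in T(F_{n+1})),\label{eq:T1}\\
 \min_{\tau'\in T(F_n)}\|\tau j_n-\tau'\pi_n\|&\leq\delta_n
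 &&(\tau\in T(C_{n+1})),\label{eq:T2}\\
 |\tau(j_n(b)u_g)|&\leq\delta_n\|b\|
 &&(\tau\in T(C_{n+1}\rtimes G)).\label{eq:T3}
\end{align}
The first follows from \eqref{eq:e}. Each of the others defines a weak$^*$
closed convex set of traces, so we may assume that $\tau$ is extreme. We use two
observations. A trace on $E^+\otimes\BB(W_{n+1})$, or on its crossed product,
restricts to the normalized trace on $\BB(W_{n+1})$. Also, every trace on
$(C(G)\otimes F')\rtimes G$ vanishes on $(C(G)\otimes F')u_g$, because $u_g$
freely permutes the minimal projections of $C(G)$.

If $\tau$ does not come from the middle third, then $\tau j_n$ has the form
$\tau''h_s$ for a trace $\tau''$ on $F_{n+1}$. So \eqref{eq:T2} follows from
\eqref{eq:e}, and the left side of \eqref{eq:T3} is zero. In the middle third,
$j_n$ is the direct sum of $\psi'\pi_n$ and a map into an invariant corner. By
\eqref{eq:W}, this corner has trace less than $\delta_n/2$. The summand
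$\psi'\pi_n$ contributes nothing to \eqref{eq:T3}. Both estimates follow.

Write $j_{n,m}:C_n\to C_m$ for the composite maps. For $\tau\in T(F)$,
\eqref{eq:T1} shows that the traces $\tau\pi_mj_{n,m}$ converge in norm as
$m\to\infty$, uniformly in $\tau$. Their limits define
$\tau^\sharp\in T(C_\infty)$ with
$$
 \|\tau^\sharp|_{C_n}-\tau\pi_n\|\leq2\delta_n.
$$
The map $\tau\mapsto\tau^\sharp$ is affine, continuous and equivariant. It is
injective because every $\pi_n$ is surjective.

For surjectivity, let $\widetilde\tau\in T(C_\infty)$. By \eqref{eq:T2}, there
are $\tau_n\in T(F_n)$ with
$\|\widetilde\tau|_{C_n}-\tau_n\pi_n\|\leq\delta_n$. Then \eqref{eq:T1} gives
$\|\tau_{n+1}|_{F_n}-\tau_n\|\leq3\delta_n$. So the $\tau_n$ converge to some
$\tau\in T(F)$, and $\|(\tau^\sharp-\widetilde\tau)|_{C_n}\|\leq9\delta_n$ for
all $n$. Hence $\tau^\sharp=\widetilde\tau$.

Since $\pi_{n+1}j_n$ is homotopic to $\pi_n$, we have
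$\tau^\sharp(z)=\tau((\pi_n)_*z)$ for $z\in K_0(C_n)$. This proves (2) for
$C_\infty$. By \eqref{eq:T3}, every trace on $C_\infty\rtimes G$ factors through
$\EE$. In particular, the action is not inner, so the crossed product is simple.

Finally, put $C=C_\infty\otimes\mathcal Z$, with the trivial action on
$\mathcal Z$. Then $C\rtimes G=(C_\infty\rtimes G)\otimes\mathcal Z$. Tensoring
with $\mathcal Z$ changes neither $K$-theory nor traces, and makes both algebras
classifiable.
\end{proof}

\section{The folding construction}

We now prepare the proof of Theorem~\ref{thm:AT}. We first approximate certain
pairs of self-adjoint unitaries, and then find these pairs in the crossed
products of cyclic maps.

\begin{definition}
Let $x,y$ be self-adjoint unitaries in a unital $C^*$-algebra $A$, and let
$n\geq2$. In $M_n(A)$, put
$$
 Z_0=xe_{11},\qquad Z_k=e_{k,k+1}+e_{k+1,k}\quad(0<k<n),\qquad Z_n=ye_{nn}.
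$$
The \emph{segment pair} of length $n$ with ends $x,y$ consists of the
self-adjoint unitaries $\sum_{k\text{ odd}}Z_k$ and $\sum_{k\text{ even}}Z_k$.
\end{definition}

The next lemma is a form of Berg's technique \cite{Ber}. Related arguments for
dihedral crossed products appear in \cite{Kum,BEK}. Note that the estimate does
not depend on the ends.

\begin{lemma}\label{lem:fold}
Let $L\geq2$. Every segment pair of length $3L$ in $M_{3L}(A)$ is within
$\pi/(L-1)$ of a pair of self-adjoint unitaries that generate a
finite-dimensional $C^*$-algebra.
\end{lemma}

\begin{proof}
For $1\leq l\leq L$, group together the three indices $l$, $2L+1-l$ and $2L+l$.
This identifies $M_{3L}(A)$ with $M_L(M_3(A))$. The terms joining the $l$th
group to the next are $Z_l$, $Z_{2L-l}$ and $Z_{2L+l}$, and their indices have
the parity of $l$. The terms $Z_0,Z_{2L}$ act within the first group, and
$Z_L,Z_{3L}$ within the last. Thus the given pair becomes the segment pair of
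length $L$ over $M_3(A)$ with ends
$$
 x'=\begin{pmatrix}x&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
 y'=\begin{pmatrix}0&1&0\\1&0&0\\0&0&y\end{pmatrix}.
$$
Scalar unitaries conjugate $x'$ to $\diag(x,1,-1)$ and $y'$ to $\diag(1,y,-1)$.
Hence there is a unitary $v\in M_3(\C)$ such that $vy'v^*$ commutes with $x'$.
Write $v=e^{ih}$ with $h=h^*$ and $\|h\|\leq\pi$, and put
$$
 g=\diag(g_1,\dots,g_L),\qquad g_l=e^{ih(l-1)/(L-1)}.
$$
Conjugation by $g$ changes the ends to $x'$ and $vy'v^*$. It changes the entry
in position $(l,l+1)$ from $1$ to $g_lg_{l+1}^*$, which is within $\pi/(L-1)$ of
$1$. Terms of the same parity have orthogonal supports. So the conjugated pair
is within $\pi/(L-1)$ of the segment pair with ends $x'$ and $vy'v^*$. The
latter pair lies in $M_L(C^*(x',vy'v^*))$. This algebra is finite-dimensional,
because the two ends are commuting self-adjoint unitaries.
\end{proof}

Let $\zeta\in C(\T)$ be the coordinate function. Following
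\cite[Section~3]{ALL}, consider the cyclic unitary
$$
 S_{n,d}=\sum_{k<n}e_{k,k+1}+\zeta^de_{n,1}\in M_n(C(\T)).
$$
Its determinant has winding number $d$, and its eigenvalues at $z$ are the $n$th
roots of $z^d$. Let $J_n=\sum_ke_{k,n+1-k}$. Write the crossed product of
$C(\T)$ by complex conjugation on $\T$ as $C^*(\zeta,\kappa)$, where $\kappa$ is
a self-adjoint unitary with $\kappa\zeta\kappa=\zeta^*$.

\begin{lemma}\label{lem:flip}
We have $J_nS_{n,d}(\bar z)J_n=S_{n,d}(z)^*$ for all $z\in\T$. For $n\geq2$, the
pair $(J_n\kappa,\,S_{n,d}J_n\kappa)$ is unitarily equivalent in
$M_n(C^*(\zeta,\kappa))$ to the segment pair with ends $\zeta^d\kappa$ and
$\kappa$.
\end{lemma}

\begin{proof}
Conjugation by $J_n$ sends $e_{k,k+1}$ to $e_{n+1-k,n-k}$ and $e_{n,1}$ to
$e_{1,n}$. This proves the first statement. For the second, note that
$$
 S_{n,d}J_n=\sum_{k<n}e_{k,n-k}+\zeta^de_{n,n}.
$$
List the indices in the order $n,1,n-1,2,\dots$. The two unitaries then take the
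form of a segment pair with ends $\zeta^d\kappa$ and $\kappa$, except that their
nonzero off-diagonal entries are $\kappa$ instead of $1$. Conjugation by
$\diag(1,\kappa,1,\kappa,\dots)$ changes these entries to $1$ and fixes the
ends.
\end{proof}

\section{Main results}

We now combine the preceding sections to prove the results stated in the
introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $B\cong A^\alpha$, where $A$ is a unital simple AF algebra and
$\alpha$ has order $p$. If $\alpha=\Ad u$, then $u$ is a nonscalar central
element of $A^\alpha$, which is impossible. So $\alpha$ is outer, and $B$ is a
full corner of $C=A\rtimes G$. The crossed product of $C$ by the dual action is
$M_p(A)$. Proposition~\ref{prop:necessary} and Morita invariance give an
admissible $p$-symmetry of the invariant of $B$.

Suppose instead that $B$ has an outer automorphism of order $p$ with AF
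fixed-point algebra. Then $B\rtimes G$ is simple and has an AF full corner, so
it is AF. Proposition~\ref{prop:necessary} applies to $B$ itself, and the
resulting $\sigma$ fixes $[1_B]$.

Conversely, let $\sigma$ be admissible. Take $D$ from
Proposition~\ref{prop:module}, and then $C$ from Proposition~\ref{prop:simple}.
The algebra $A_0=C\rtimes G$ is classifiable, $K_1(A_0)=0$, and $K_0(A_0)$ is
torsion-free. The traces of $A_0$ are the invariant traces of $C$. So every
element of $\Aff T(A_0)$ is the restriction of an invariant element of
$\Aff T(C)$. For $h\in K_0(C)^\sigma$, the pairing of $i(h)$ with $T(A_0)$ is
the restriction of $\rho(h)$. Hence (d) shows that $K_0(A_0)$ has dense image in
$\Aff T(A_0)$. By Theorems~\ref{thm:EHS} and \ref{thm:class}, $A_0$ is AF.

The element of $K_0(C)$ corresponding to $[1_B]$ is strictly positive on traces.
It is therefore the class of a projection $e\in M_k(C)$. By
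Theorem~\ref{thm:class}, $eM_k(C)e\cong B$. The dual action restricts to the
unital simple AF algebra $A=eM_k(A_0)e$, and its fixed-point algebra is
$eM_k(C)e$. This action is nontrivial, since simplicity of $C$ gives
$eM_k(C)u_ge\neq0$. This proves (1).

If $\sigma$ fixes $[1_B]$, then Proposition~\ref{prop:module} gives
$y\in K_0(A_0)$ with $r(y)=[1_B]$. By \eqref{eq:trace}, $y$ is strictly positive
on traces, so it is a positive element. Under the Green--Julg isomorphism, $y$
is the class of an invariant projection $e\in C\otimes\BB(W)$ for some
finite-dimensional representation $W$ of $G$, and $r$ forgets the action. Thus
$e(C\otimes\BB(W))e$ is isomorphic to $B$ and carries an action of $G$. Its
crossed product is a corner of $A_0\otimes\BB(W)$, so it is simple and AF. Hence
the action is outer and its fixed-point algebra is AF. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
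(1) A simple noncommutative $n$-torus is an AT algebra of real rank zero, and
both of its $K$-groups are isomorphic to $\Z^{2^{n-1}}$ \cite{Phi1}.
Condition~(a) makes $K_1$ a module over $\Z[\omega]$. Such a module structure
exists exactly when $p-1$ divides $2^{n-1}$. Given one, let $\sigma$ act as
$\omega$ on $K_1$, and trivially on $K_0$ and on traces. Then $K_1^\sigma=0$,
and $\sigma$ is admissible.

(2) An order automorphism of $\R$ of finite order is trivial. Since $\rho$ is
injective, $\sigma$ must be trivial on $K_0(B)$. Condition~(a) says that
$\sigma=-1$ on $K_1(B)$. Conditions (b) and (d) hold, and (c) is the stated
inequality.

(3) Let $H\subseteq\R$ be a free abelian group of countably infinite rank that
contains $1$. Choose a surjection $\chi:H\to\Gamma_0$ that vanishes on a direct
summand $H'$ of infinite rank. By \cite{Ell3}, there is a classifiable algebra
$B$ with a unique trace and
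$$
 K_0(B)=H\oplus\Gamma_0,\qquad\rho(x,t)=x,\qquad K_1(B)=\Gamma_1.
$$
Put $\sigma(x,t)=(x,\chi(x)-t)$, and let $\sigma=-1$ on $\Gamma_1$. Then
$(1-\sigma)K_0(B)=0\oplus\Gamma_0$, which gives (b). The group $K_0(B)^\sigma$
contains $H'\oplus0$, which gives (d). Its natural map to $H/2H$ annihilates
$NK_0(B)$ and all torsion, and has infinite image. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AT}]
Assume first that $B=\varinjlim(A_n,\phi_{n,m})$ is unital, with unital
connecting maps. As in \cite{ALL}, we pass to a subsequence and replace the
connecting maps by cyclic maps $\gamma_n:A_n\to A_{n+1}$. At the same time we
construct actions $\beta_n$ of $\Z/2$ on $A_n$.

On each block, $\beta_n$ has the form
$$
 \beta_n(f)(z)=wf(\bar z)w,
$$
where $w$ is a scalar self-adjoint unitary matrix. On a finite-dimensional block
this means $\Ad w$. At the first stage we take $w=1$.

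Suppose that $(A_n,\beta_n)$ has been constructed. Given $L_n\geq2$, use
Theorem~\ref{thm:ATfacts}(2) to choose the next stage, which we call $n+1$, so
that all partial maps of nonzero degree have multiplicity at least $3L_n$.
Consider a partial map of multiplicity $m$ and degree $d$, defined on a block of
size $s$. If $d\neq0$, put $L=\lfloor m/3\rfloor$ and
$$
 S=S_{3L,d}\oplus1_{m-3L},\qquad J=J_{3L}\oplus1_{m-3L}.
$$
If $d=0$, put $S=J=1_m$. Replace the partial map by
$$
 a\otimes1\longmapsto a\otimes1_m,\qquad
 1_s\otimes\zeta\longmapsto1_s\otimes S,
$$
omitting the second formula if the source block is finite-dimensional. Placing
these maps along the diagonal of each target block defines $\gamma_n$. It has
the same multiplicities and degrees as the original map. On each target block,
define $\beta_{n+1}$ using the direct sum of the matrices $w\otimes J$. By
Lemma~\ref{lem:flip}, $\gamma_n$ is equivariant.

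We claim that, for given finite sets $Y\subseteq(A_n)_{sa}$ and
$Y'\subseteq A_n\rtimes\Z/2$, the following hold once $L_n$ is large enough.
\begin{enumerate}
\item[(i)] For $b\in Y$, the ordered eigenvalue functions of $\gamma_n(b)$
oscillate by less than $2^{-n}$ on each block.
\item[(ii)] The image of $Y'$ is within $2^{-n}$ of a finite-dimensional
subalgebra of $A_{n+1}\rtimes\Z/2$.
\end{enumerate}

For (i), the eigenvalues of $S(z)$ and $S(z')$ can be matched within
$\pi/(3L_n)$, for all $z,z'\in\T$. The image of $b$ under the partial map is
unitarily equivalent at $z$ to the direct sum of the values of $b$ at these
eigenvalues. So (i) follows from uniform continuity and Weyl's inequality.

For (ii), let $u$ be the canonical unitary in the crossed product of a circle
block of $A_n$, and put $\kappa=wu$. Then $\kappa$ is a self-adjoint unitary
that commutes with $M_s$ and satisfies $\kappa\zeta\kappa=\zeta^*$. The crossed
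product of the block is generated by $M_s$, $\kappa$ and $\zeta\kappa$. Define
$\kappa'$ in the same way for a target block. Under a partial map,
$$
 \kappa\longmapsto1_s\otimes J\kappa',\qquad
 \zeta\kappa\longmapsto1_s\otimes SJ\kappa'.
$$
If $d=0$, these two images coincide, so the range is finite-dimensional. The
range is also finite-dimensional when the source block is. If $d\neq0$, both
images equal $\kappa'$ on the last $m-3L$ coordinates. On the first $3L$
coordinates we apply Lemmas~\ref{lem:flip} and \ref{lem:fold}. Thus the two
images are within $\pi/(L_n-1)$ of self-adjoint unitaries that commute with
$M_s$ and generate a finite-dimensional algebra. Different partial maps have
orthogonal invariant supports, so these algebras can be added. Approximating the
elements of $Y'$ by polynomials in the generators proves (ii). The required
$L_n$ depends only on $Y$ and $Y'$.

At stage $n$, let $Y$ and $Y'$ contain the images of the first $n$ terms of
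fixed dense sequences in $(A_k)_{sa}$ and $A_k\rtimes\Z/2$, for all $k\leq n$.
By (i) and Theorem~\ref{thm:ATfacts}(1), $\varinjlim(A_n,\gamma_n)$ has real
rank zero. By Theorem~\ref{thm:ATfacts}(3), it is isomorphic to $B$. The actions
$\beta_n$ define an action $\beta$ on this limit. By (ii), its crossed product
is separable and locally finite-dimensional, and hence AF.

If $B$ is not unital, apply this construction to $B^+$, which is again an AT
algebra of real rank zero. The action is trivial on $K_0(B^+)$, since this is
true on every block. As $B^+$ has stable rank one, each projection is equivalent
to its image. As $B^+$ has real rank zero, its ideals are generated by
projections. So $B$ is invariant, and $B\rtimes_\beta\Z/2$ is an ideal in an AF
algebra.

In either case, $B^\beta$ is a hereditary subalgebra of the AF algebra
$B\rtimes_\beta\Z/2$, so it is AF. Finally, $B$ is the fixed-point algebra of
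the dual symmetry of $B\rtimes_\beta\Z/2$.
\end{proof}

\end{document}
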